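\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{exam}[thm]{EXAMPLE}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Dens}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Short Proof of Propagation of Chaos\\ in the Quantum Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Carlen, Carvalho and Loss proved that the Quantum Kac Master Equation propagates chaos, and that the limiting one particle state solves the Quantum Kac-Boltzmann Equation. We give a short proof of their theorem. If the $k$-particle marginals of an operator are weighted by $k^{-2}$, one random collision increases the resulting norm by a factor of at most $1+6/N$. In the same norm, the $N$th tensor power of a solution of the nonlinear equation solves the master equation up to an error of at most $6/N$. One use of Duhamel's formula then gives the theorem for all chaotic initial data and all times, with an explicit error bound.
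\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 35Q20, 81S22, 82C40}
\leftline{\footnotesize\qquad Kac model, Quantum master equation, Propagation of chaos}

\section{Introduction}

\subsection{Chaos in the classical Kac model}

In Kac's model of a gas \cite{Kac}, each of $N$ particles carries a velocity in $\mathbb{R}$. At the times of a Poisson process of rate $N$, two particles are drawn at random and their pair of velocities is rotated through a random angle. The law of the velocities obeys a linear master equation. A sequence of symmetric laws, one for each $N$, is {\em $f$-chaotic} if for every $k$ the $k$-particle marginals converge to $f^{\otimes k}$. Kac showed that this property persists in time, with $f$ evolving by a nonlinear equation of Boltzmann type.

Kac's proof, like McKean's algebraic version of it \cite{McK}, expands the semigroup in powers of $t$ and takes the limit of each term. Graham and M\'el\'eard \cite{GM} later obtained rates in total variation by coupling random graphs of collisions to trees. Mischler, Mouhot and Wennberg \cite{MMW} obtained rates from a consistency estimate for the generators and a stability estimate for the nonlinear flow.

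\subsection{Chaos in quantum models}

Carlen, Carvalho and Loss \cite{CCL} introduced a quantum Kac model, in which a collision applies a random unitary operator to two factors of a tensor product. They proved that it propagates chaos and identified the limiting equation \cite[Theorems 3.2 and 3.7]{CCL}. Their proof follows Kac and McKean. It compares each power of the generator with a product of limiting operators, shows that the resulting series converges uniformly in $N$ for $t<1/4$, and factors the sum by a Leibniz rule. Later times are reached by repeating the argument.

Two other approaches apply to dynamics of this kind. Spohn \cite{Spohn} treated bounded mean field Hamiltonians by iterating the hierarchy of equations for the marginals, which again produces a series. Alicki and Messer \cite{AM} extended his theorem to dissipative two-body generators; see also \cite{Got}. Paul, Pulvirenti and Simonella \cite{PPS} estimated a hierarchy of correlation errors of all orders. Under quantitative hypotheses on the initial state, they found an error of order $k^2/N$ for $k$ particles, in a framework covering both classical and quantum systems. The recent relative entropy estimates of \cite{AC,GLW} concern different models, in which the pair interaction is Hamiltonian and the dissipation acts on single particles.

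The proof given here needs no iterated hierarchy, no collision histories and no restriction to short times. Nor does factorization have to be proved separately. We compare the $N$-particle state directly with $\rho(t)^{\otimes N}$, where $\rho(t)$ solves the nonlinear equation, in a single norm. Two estimates are needed, Lemmas~\ref{stab} and \ref{cons}, and each concerns one collision only. The result, Theorem~\ref{main}, contains the theorem of \cite{CCL} in full. For product initial data it bounds the error in the $k$-particle marginal by $(e^{6t}-1)k^2/N$.

The closest precedent for the method is in work on classical diffusions. Lacker \cite{Lac} bounded the growth of the $k$-particle relative entropy $H^k$ in terms of $k(H^{k+1}-H^k)$. Lacker, Yeung and Zhou \cite[Sections 1.4 and 1.5]{LYZ} indexed such inequalities by sets of particles, and observed that in the mean field case they can be solved with the second moment bound $k((k+1)^2-k^2)\leq 3k^2$ for a Yule process. The same computation appears in Lemma~\ref{stab}. Here it is used to bound the collision operator itself, in a norm for which convergence is exactly chaos. The division into stability and consistency is familiar from numerical analysis and from \cite{MMW}, but we need stability only for the linear evolution.

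Section 2 recalls the model and includes a brief direct derivation of the steady states found in \cite{CCL}. Propagation of chaos is proved in Section 3. No result of \cite{CCL} is assumed.

\subsection{Density matrices and marginals}

Let $\cH$ be a separable Hilbert space and let $\cH_N=\cH^{\otimes N}$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. The trace class operators on $\cH_N$ form a Banach space $\cT_1(\cH_N)$. Its positive elements of trace one, the density matrices, form a closed convex set $\Dens(\cH_N)$. An operator on $\cH_N$ is {\em symmetric} if it commutes with all permutations of the factors.

For $X\in\cT_1(\cH_N)$ and $S\subset\{1,\dots,N\}$, the {\em marginal} $X_S$ is the partial trace of $X$ over the factors outside $S$. We put $X^{(k)}=X_{\{1,\dots,k\}}$. A partial trace does not increase the trace norm, since its adjoint $B\mapsto B\otimes\one$ preserves the operator norm. Thus
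\begin{equation}\label{mono}
\|X_S\|_1\leq\|X_T\|_1\qquad\text{whenever } S\subset T\ .
\end{equation}

\section{The quantum Kac model}

\subsection{Collisions and the master equation}

The definitions in this subsection are those of \cite{CCL}. The one particle Hamiltonian $h$ is a self-adjoint operator on $\cH$, bounded below and with compact resolvent. Let $H_2=h\otimes\one+\one\otimes h$, and let $V$ be the unitary operator that exchanges the two factors of $\cH_2$.

\begin{defi}[Collision specification]
Let $\aC$ be a compact metric space, $\nu$ a Borel probability measure on $\aC$ with full support, and $U$ a continuous injection of $\aC$ into the unitary operators on $\cH_2$ that commute with $H_2$. The triple $(\aC,U,\nu)$ is a {\em collision specification} if the range of $U$ contains $\one$, and both this range and the law of $U$ under $\nu$ are invariant under $W\mapsto W^*$ and $W\mapsto VWV^*$. It is {\em ergodic} if the only bounded operators commuting with every $U(\sigma)$ are the functions of $H_2$.
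\end{defi}

Fix a collision specification and $N\geq2$. For $i\neq j$, let $U_{i,j}(\sigma)$ be $U(\sigma)$ acting on the factors $i$ and $j$, and for trace class $X$ put
$$
\cQ_{i,j}X=\int_{\aC}U_{i,j}(\sigma)\,X\,U_{i,j}(\sigma)^*\,\dd\nu(\sigma)\ .
$$
This is an average of unitary conjugations, so it maps density matrices to density matrices. The invariance under $V$ gives $\cQ_{i,j}=\cQ_{j,i}$. Since the unitaries involve only the factors $i$ and $j$,
\begin{equation}\label{local}
\|\cQ_{i,j}X\|_1\leq\|X\|_1\qquad\text{and}\qquad
(\cQ_{i,j}X)_S=\begin{cases}\cQ_{i,j}(X_S)& i,j\in S\ ,\\ X_S& i,j\notin S\ .\end{cases}
\end{equation}

Define
\begin{equation}\label{gen}
\cQ_N=\binom N2^{-1}\sum_{i<j}\cQ_{i,j}\ ,\qquad
\cL_N=N(\cQ_N-\one)=\frac{2}{N-1}\sum_{i<j}(\cQ_{i,j}-\one)\ .
\end{equation}
The {\em Quantum Kac Master Equation} (QKME) is $\dot\varrho=\cL_N\varrho$. Its semigroup $e^{t\cL_N}=e^{-Nt}e^{Nt\cQ_N}$, $t\geq 0$, is an average of powers of $\cQ_N$, and therefore preserves $\Dens(\cH_N)$. It also preserves symmetry, because relabeling the particles only reorders the sum in \eqref{gen}.

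\subsection{Steady states}

This subsection is not used in Section 3. It recovers the description of the steady states in \cite[Theorems 2.15 and 2.26, Corollary 2.27]{CCL}.

Let $\{\psi_a\}$ be an orthonormal basis of $\cH$ with $h\psi_a=e_a\psi_a$. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_N)$, put $\Psi_\alpha=\psi_{\alpha_1}\otimes\cdots\otimes\psi_{\alpha_N}$. Two multi-indices are {\em equivalent} if one can be turned into the other by finitely many moves, each of which alters a pair of entries $(\alpha_i,\alpha_j)$ and preserves $e_{\alpha_i}+e_{\alpha_j}$. The total energy is constant on each equivalence class, so the classes are finite by the assumptions on $h$.

\begin{thm}[Steady states]
Let $(\aC,U,\nu)$ be ergodic. A bounded operator $A$ on $\cH_N$ commutes with every $U_{i,j}(\sigma)$ if and only if it is diagonal in the basis $\{\Psi_\alpha\}$ with entries that are constant on equivalence classes. The steady states of the QKME are exactly the density matrices of this form. In particular they are separable, being mixtures of the product states $|\Psi_\alpha\rangle\langle\Psi_\alpha|$.
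\end{thm}

\begin{proof}
Fix $i<j$, and write $A$ as a matrix of operators on $\cH_2$, indexed by the product basis of the other $N-2$ factors. Then $A$ commutes with all $U_{i,j}(\sigma)$ if and only if each block commutes with all $U(\sigma)$, which means that each block is a function of $H_2$. In that case $\langle\Psi_\alpha,A\Psi_\beta\rangle=0$ unless $(\alpha_i,\alpha_j)=(\beta_i,\beta_j)$, and $\langle\Psi_\alpha,A\Psi_\alpha\rangle$ depends on $(\alpha_i,\alpha_j)$ only through $e_{\alpha_i}+e_{\alpha_j}$. Letting the pair vary gives the stated form. Conversely, if $A$ has that form, then for each pair the off-diagonal blocks vanish and the diagonal blocks are functions of $H_2$.

A density matrix $\varrho$ that commutes with every $U_{i,j}(\sigma)$ is clearly steady. The converse follows from the identity
$$
-\tr[\varrho\,\cL_N\varrho]=\frac1{N-1}\sum_{i<j}\int_{\aC}\|U_{i,j}(\sigma)\varrho\, U_{i,j}(\sigma)^*-\varrho\|_2^2\,\dd\nu(\sigma)\ ,
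$$
since the integrands are continuous and $\nu$ has full support.
\end{proof}

\section{The quantum Kac-Boltzmann equation}

\subsection{Existence of solutions}

For $\rho\in\Dens(\cH)$, the state of one of two independent particles after they collide is
$$
\rho\star\rho=\big(\cQ_{1,2}(\rho\otimes\rho)\big)^{(1)}\in\Dens(\cH)\ .
$$
The {\em Quantum Kac-Boltzmann Equation} (QKBE) is
\begin{equation}\label{qkbe}
\dot\rho=2(\rho\star\rho-\rho)\ .
\end{equation}
It is solved by the usual iteration, which in the classical case goes back to Wild \cite{Wild}.

\begin{lm}\label{exist}
For each $\rho_0\in\Dens(\cH)$, the QKBE has exactly one continuously differentiable solution $\rho:[0,\infty)\to\Dens(\cH)$ with $\rho(0)=\rho_0$.
\end{lm}

\begin{proof}
The continuous paths $[0,\infty)\to\Dens(\cH)$ form a complete metric space under $d(\rho,\tau)=\sup_t e^{-6t}\|\rho(t)-\tau(t)\|_1$. The solutions are the fixed points of
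$$
(\Phi\rho)(t)=e^{-2t}\rho_0+\int_0^t2e^{-2(t-s)}\rho(s)\star\rho(s)\,\dd s\ .
$$
The right side is an average of density matrices, so $\Phi$ maps the space into itself. Since $\|\rho\star\rho-\tau\star\tau\|_1\leq\|\rho\otimes\rho-\tau\otimes\tau\|_1\leq2\|\rho-\tau\|_1$, the Lipschitz constant of $\Phi$ is at most $4\int_0^\infty e^{-8s}\,\dd s=1/2$. Hence there is exactly one fixed point.
\end{proof}

\subsection{Propagation of chaos}

\begin{defi}[Chaos]\label{chaos}
Let $\rho\in\Dens(\cH)$. Symmetric states $\varrho_N\in\Dens(\cH_N)$ form a {\em $\rho$-chaotic} sequence if $\|\varrho_N^{(k)}-\rho^{\otimes k}\|_1\to0$ as $N\to\infty$, for every $k$.
\end{defi}

Requiring only weak convergence of the marginals gives the same notion; see Remark~\ref{weak}. We measure all the marginals at once with the norm
\begin{equation}\label{norm}
\wn{X}=\max_{\emptyset\neq S\subset\{1,\dots,N\}}\frac{\|X_S\|_1}{|S|^2}\ ,\qquad X\in\cT_1(\cH_N)\ .
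\end{equation}
For fixed $N$ it is equivalent to the trace norm, as $N^{-2}\|X\|_1\leq\wn X\leq\|X\|_1$.

\begin{thm}[Propagation of chaos]\label{main}
Let $(\aC,U,\nu)$ be a collision specification, not necessarily ergodic, and let $\rho(t)$ be the solution of the QKBE starting at $\rho_0\in\Dens(\cH)$. If $\{\varrho_N\}$ is $\rho_0$-chaotic, then $\{e^{t\cL_N}\varrho_N\}$ is $\rho(t)$-chaotic for every $t\geq0$. Moreover, for all $N\geq2$, $t\geq 0$ and $\varrho_N\in\Dens(\cH_N)$,
\begin{equation}\label{bound}
\wn{e^{t\cL_N}\varrho_N-\rho(t)^{\otimes N}}\ \leq\ e^{6t}\,\wn{\varrho_N-\rho_0^{\otimes N}}+\frac{e^{6t}-1}{N}\ .
\end{equation}
\end{thm}

The idea is to watch a set $S$ of $k$ particles during one collision. A collision outside $S$ has no effect on $S$. A collision between $S$ and its complement brings in one more particle. Such collisions occur at rate at most $2k$, and on a product state they produce the QKBE. Collisions within $S$, which the QKBE ignores, occur at a rate of order $k^2/N$. The weight $k^2$ is large enough to absorb this last rate, and its relative increase when one particle is added is only of order $1/k$.

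\begin{lm}[Stability]\label{stab}
For all $X\in\cT_1(\cH_N)$ and $t\geq0$,
$$
\wn{\cQ_NX}\leq\Big(1+\frac6N\Big)\wn X\qquad\text{and}\qquad\wn{e^{t\cL_N}X}\leq e^{6t}\,\wn X\ .
$$
\end{lm}

\begin{proof}
Let $\wn X=1$ and $|S|=k$. If $S$ contains both or neither of $i$ and $j$, then $\|(\cQ_{i,j}X)_S\|_1\leq\|X_S\|_1\leq k^2$ by \eqref{local}. Otherwise $T=S\cup\{i,j\}$ has $k+1$ elements, and by \eqref{mono} and \eqref{local},
$$
\|(\cQ_{i,j}X)_S\|_1\leq\|(\cQ_{i,j}X)_T\|_1\leq\|X_T\|_1\leq(k+1)^2\leq k^2+3k\ .
$$
The proportion of pairs of this second kind is $k(N-k)/\binom N2\leq2k/N$. Averaging over all pairs gives $\|(\cQ_NX)_S\|_1\leq k^2+6k^2/N$, which is the first inequality. It follows that $e^{t\cL_N}=e^{-Nt}e^{Nt\cQ_N}$ has norm at most $e^{-Nt}e^{Nt(1+6/N)}=e^{6t}$.
\end{proof}

\begin{lm}[Consistency]\label{cons}
If $\rho(t)\in\Dens(\cH)$ solves the QKBE, then
$$
R(t)=\cL_N\,\rho(t)^{\otimes N}-\frac{\dd}{\dd t}\,\rho(t)^{\otimes N}
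\qquad\text{satisfies}\qquad\wn{R(t)}\leq\frac6N\ .
$$
\end{lm}

\begin{proof}
Fix $t$ and a set $S$ with $|S|=k$. For $i\in S$, let $D_i$ be the product $\rho^{\otimes S}$ with the factor $i$ replaced by $\dot\rho$. Then $D=\sum_{i\in S}D_i$ is the time derivative of $\rho^{\otimes S}$, and $\|D\|_1\leq k\|\dot\rho\|_1\leq4k$.

Pairs disjoint from $S$ contribute nothing to $(\cL_N\rho^{\otimes N})_S$, by \eqref{local}. If $i\in S$ and $j\notin S$, then applying $\cQ_{i,j}=\cQ_{j,i}$ to $\rho^{\otimes N}$ and tracing out the factor $j$ replaces the factor $i$ by $\rho\star\rho$. Hence, by \eqref{qkbe},
$$
2\big((\cQ_{i,j}-\one)\rho^{\otimes N}\big)_S=D_i\ .
$$
There are $N-k$ choices of $j$ for each $i$, so \eqref{gen} gives
$$
R_S=\frac2{N-1}\sum_{\substack{i,j\in S\\ i<j}}(\cQ_{i,j}-\one)\rho^{\otimes S}+\Big(\frac{N-k}{N-1}-1\Big)D\ .
$$
The sum has $k(k-1)/2$ terms, each of trace norm at most $2$. Therefore, using $k\leq N$ in the last step,
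$$
\|R_S\|_1\leq\frac{2k(k-1)}{N-1}+\frac{4k(k-1)}{N-1}=6k\,\frac{k-1}{N-1}\leq\frac{6k^2}N\ .
$$
Dividing by $k^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The difference $X(t)=e^{t\cL_N}\varrho_N-\rho(t)^{\otimes N}$ satisfies $\dot X=\cL_NX+R$. Since $\cL_N$ is bounded,
$$
X(t)=e^{t\cL_N}X(0)+\int_0^te^{(t-s)\cL_N}R(s)\,\dd s\ .
$$
By the two lemmas, $\wn{X(t)}\leq e^{6t}\wn{X(0)}+\frac6N\int_0^te^{6(t-s)}\,\dd s$. This is \eqref{bound}.

Now let $\{\varrho_N\}$ be $\rho_0$-chaotic, and fix $m$. In \eqref{norm}, use symmetry and \eqref{mono} for the sets with $|S|\leq m$, and use $\|X(0)_S\|_1\leq2$ for the others. For $N\geq m$ this gives
$$
\wn{X(0)}\leq\|\varrho_N^{(m)}-\rho_0^{\otimes m}\|_1+\frac2{m^2}\ .
$$
Letting $N\to\infty$ and then $m\to\infty$ shows that $\wn{X(0)}\to0$. By \eqref{bound}, for all $k$ and $t$,
$$
\|(e^{t\cL_N}\varrho_N)^{(k)}-\rho(t)^{\otimes k}\|_1\leq k^2\,\wn{X(t)}\longrightarrow0\ .
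$$
The states $e^{t\cL_N}\varrho_N$ are symmetric, so they form a $\rho(t)$-chaotic sequence.
\end{proof}

\begin{remark}[Weak convergence]\label{weak}
The definition of chaos in \cite{CCL} does not name a topology, and the proof there tests the marginals against bounded operators. The choice is immaterial, by a standard fact \cite{DA}: if density matrices $\tau_n$ converge in the weak operator topology to a density matrix $\tau$, they converge in trace norm. To see this, let $P$ be an orthogonal projection of finite rank. For any density matrix $\omega$, the Schwarz inequality gives
$$
\|\omega-P\omega P\|_1\leq2\|(\one-P)\omega\|_1\leq2\|(\one-P)\omega^{1/2}\|_2=2(1-\tr[P\omega P])^{1/2}\ .
$$
Since $P\tau_nP\to P\tau P$ in a finite dimensional space, we obtain
$$
\limsup_{n\to\infty}\|\tau_n-\tau\|_1\leq4(1-\tr[P\tau P])^{1/2}\ ,
$$
and the right side tends to zero as $P$ increases to $\one$.
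\end{remark}

\subsection{The size of the error}

For product initial data, \eqref{bound} says that for $1\leq k\leq N$,
\begin{equation}\label{product}
\|(e^{t\cL_N}\rho_0^{\otimes N})^{(k)}-\rho(t)^{\otimes k}\|_1\leq(e^{6t}-1)\frac{k^2}N\ .
\end{equation}
A two level system shows that the factor $k^2/N$ in this inequality has the right order.

\begin{exam}
Let $\cH=\mathbb{C}^2$ and
$$
h=\begin{bmatrix}0&0\\0&1\end{bmatrix}\ ,\qquad F=\begin{bmatrix}0&1\\1&0\end{bmatrix}\ ,\qquad\rho_0=\tfrac12(\one+F)\ .
$$
Let $\aC$ be the group of all unitaries that commute with $H_2$, with $U$ the inclusion and $\nu$ the Haar measure. On operators on $\cH_2$, the map $\cQ_{1,2}$ is then the Hilbert--Schmidt orthogonal projection onto the functions of $H_2$. It annihilates $F\otimes\one$, $\one\otimes F$ and $F\otimes F$, since these matrices have zero diagonal. In particular $\tr[F(\rho\star\rho)]=0$ for every $\rho$, so that $\tr[F\rho(t)]=e^{-2t}$.

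Let $B=F^{\otimes k}\otimes\one_{\cH_{N-k}}$. Then $\cQ_{i,j}B=0$ for the $k(N-1)-\binom k2$ pairs that meet $\{1,\dots,k\}$, and $\cQ_{i,j}B=B$ for the rest. Thus $B$ is an eigenvector of the self-adjoint operator $\cL_N$, with eigenvalue $-2k+k(k-1)/(N-1)$. Testing against $F^{\otimes k}$ shows that the left side of \eqref{product} is at least
$$
e^{-2kt}\big(e^{tk(k-1)/(N-1)}-1\big)\ \geq\ t\,e^{-2kt}\,\frac{k(k-1)}{N-1}\ .
$$
For $2\leq k\leq N$ and $0<t\leq1/k$, this agrees with the right side of \eqref{product} up to an absolute constant factor.
\end{exam}

The proof of Theorem~\ref{main} uses neither energy conservation nor reversibility. It applies unchanged when $\cQ_{1,2}$ is any completely positive, trace preserving map that commutes with the exchange of the two particles. It does depend on the interaction taking place through jumps, so it does not replace the arguments of \cite{Spohn,PPS} for Hamiltonian pair interactions.

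\end{document}
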